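\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Irrationality exponents by inverting a Hankel matrix]{On the irrationality exponent of Mahler numbers: a proof by inverting a Hankel matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Wu and Wen \cite{GWW14} on the irrationality exponent of $f(1/b)$, where $f(x)=A(x)/B(x)+C(x)f(x^k)$, in its corrected and sharpened form. The proof constructs no Pad\'e approximants and no rational approximations. It bounds the distance from $qf(1/b)$ to the nearest integer directly, by solving a Hankel system modulo $1$. We also include a complete deduction that the regular paperfolding numbers have irrationality exponent $2$.
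\end{abstract}

\maketitle

\section{Introduction}

The \emph{irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is the least upper bound of those $\mu$ for which infinitely many fractions $p/q$ satisfy
\[
\Bigl|\xi-\frac pq\Bigr|<q^{-\mu}.
\]
Dirichlet's theorem gives $\mu(\xi)\ge2$, and the difficulty usually lies in bounding $\mu(\xi)$ from above.

For values of Mahler functions, sharp bounds have come from Pad\'e approximation. In 2009, Adamczewski and Rivoal \cite{AR09} applied it to several automatic numbers. In 2011, Bugeaud \cite{Bu11} obtained the exponent $2$ for the Thue--Morse numbers from the nonvanishing of the Hankel determinants studied in \cite{APWW98}. In 2013, Guo, Wu and Wen \cite{GWW14} turned his argument into a general criterion, which Bugeaud, Han, Wen and Yao \cite{BHWY16} corrected and extended. Later Badziahin \cite{Ba19} found an exact formula for homogeneous equations of order one, and Rajchert \cite{Ra24} carried it over to inhomogeneous equations.

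The proofs in \cite{Bu11,GWW14,BHWY16,Ba19,Ra24} share a plan. Pad\'e approximants are substituted into the iterated functional equation, which produces a doubly indexed family of fractions. Their denominators and errors are estimated from above and from below. The family is then arranged in a sequence, and a lemma of the type of \cite[Lemma 4.1]{AR09} is applied. In this paper we replace these steps by one inequality (Lemma \ref{lem:key}), obtained by inverting a single Hankel matrix. Only crude upper bounds are then needed from the functional equation.

\subsection{The main result}
For $f(x)=\sum_{i\ge0}u_ix^i$, write $H_n(f)=\det(u_{i+j})_{0\le i,j<n}$ for the \emph{Hankel determinant} of order $n$, with $H_0(f)=1$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $f\in\mathbb Z[[x]]$ satisfy
\begin{equation}\label{eq:mahler}
f(x)=\frac{A(x)}{B(x)}+C(x)f(x^k),\qquad A,B,C\in\mathbb Z[x].
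\end{equation}
Let $n_0<n_1<\cdots$ be positive integers with $H_{n_i}(f)\ne0$, and put $\rho=\limsup n_{i+1}/n_i\in[1,\infty]$. Let $b\ge2$ be an integer for which the series $f(1/b)$ converges.

If $C(b^{-k^m})=0$ for some $m\ge0$, then $f(1/b)$ is rational. Otherwise $f(1/b)$ is irrational and
\[
\mu\bigl(f(1/b)\bigr)\le1+\min\{k,\rho\}.
\]
In particular, the exponent is then at most $2k$, and it equals $2$ if $n_{i+1}/n_i\to1$.
\end{theorem}

\begin{remark}\label{rem:correction}
The last sentence is \cite[Theorem 1]{GWW14}, where the stronger hypothesis $H_{n_i}(f)H_{n_i+1}(f)\ne0$ is made. The statement printed there overlooks the zeros of $C$, and has $\liminf n_{i+1}/n_i=1$ where its proof uses a limit. Both points were noticed in \cite[remark after Theorem 2.1]{BHWY16}. Remark \ref{rem:examples} below shows that the statement is false if either correction is omitted.
\end{remark}

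\begin{remark}
The contribution of this paper is the proof. The bound $1+\rho$ is known from \cite{Ba19,Ra24}, where it is shown to be exact when the $n_i$ run through all orders with nonzero determinant. We keep two ideas from earlier work: the passage from $1/b$ to $b^{-k^m}$, which goes back to Mahler, and the use of finitely many orders spread over an interval $[s,ks]$, which is due to Bugeaud \cite{Bu11}.
\end{remark}

\subsection{Irrationality exponent of the regular paperfolding numbers}
The \emph{regular paperfolding sequence} is determined by $f_{4n}=1$, $f_{4n+2}=0$ and $f_{2n+1}=f_n$. Equivalently, $F(x)=\sum_{i\ge0}f_ix^i$ satisfies
\begin{equation}\label{eq:F}
F(x)=\frac1{1-x^4}+xF(x^2).
\end{equation}
The bound $\mu(F(1/b))\le5$ of \cite{AR09} was lowered to $2.00207\ldots$ by Coons and Vrbik \cite{CV12} in 2012. The exact value was found in \cite{GWW14}, with the help of eighteen recurrences between determinants.

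\begin{corollary}[\cite{GWW14}]
The number $F(1/b)$ has irrationality exponent $2$ for every integer $b\ge2$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:parity} below, $H_{10i+1}(F)$ is odd for all $i\ge0$. Apply Theorem \ref{thm:main} to \eqref{eq:F}, with $C(x)=x$ and $n_i=10i+1$.
\end{proof}

Section 2 fixes notation. Section 3 treats the Hankel determinants of $F$ and the two counterexamples. Section 4 contains the whole proof of Theorem \ref{thm:main}, and uses nothing from Section 3.

\section{Preliminaries}

\begin{itemize}
\item The distance from a real number $y$ to $\mathbb Z$ is written $\|y\|$. For integers $a,a'$ we have $\|ay+a'\|\le|a|\,\|y\|$.

\item If $\gamma,\lambda>0$ and $\|qy\|\ge\gamma q^{-\lambda}$ for all large integers $q$, then $y$ is irrational and $\mu(y)\le1+\lambda$. This is immediate from the definition.

\item (Used only in Section 3.) The degree of a Laurent series in $T^{-1}$ over a field is the largest exponent of $T$ occurring in it. Given nonconstant polynomials $a_1,a_2,\ldots$ in $T$, put $(P_{-1},Q_{-1})=(1,0)$, $(P_0,Q_0)=(0,1)$ and
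\[
(P_j,Q_j)=a_j(P_{j-1},Q_{j-1})+(P_{j-2},Q_{j-2})\qquad(j\ge1).
\]
By induction, $d_j:=\deg Q_j=\deg a_1+\dots+\deg a_j$ and $P_jQ_{j-1}-P_{j-1}Q_j=\pm1$ for $j\ge0$. Hence $P_j/Q_j$ converges to a Laurent series $h=[0;a_1,a_2,\ldots]$, and telescoping gives $\deg(Q_jh-P_j)=-d_{j+1}$.
\end{itemize}

\section{Hankel determinants}

The following lemma is classical; compare \cite[Theorem 2.1]{Ha16}.

\begin{lemma}\label{lem:cf}
Let $h=\sum_{i\ge0}v_iT^{-i-1}=[0;a_1,a_2,\ldots]$ and $n\ge1$. Then $\det(v_{i+j})_{0\le i,j<n}\ne0$ if and only if $n$ is one of the $d_j$.
\end{lemma}

\begin{proof}
The coefficient of $T^{-j-1}$ in $(\sum_{i<n}c_iT^i)h$ is $\sum_{i<n}c_iv_{i+j}$. So the determinant vanishes exactly when there are polynomials $P$ and $Q\ne0$ with $\deg Q<n$ and $\deg(Qh-P)<-n$. If $d_j<n<d_{j+1}$, then $(P_j,Q_j)$ is such a pair. If $n=d_j$ and $(P,Q)$ is such a pair, then the polynomial
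\[
PQ_j-QP_j=Q(Q_jh-P_j)-Q_j(Qh-P)
\]
has negative degree, so it is zero. Thus $Q_j$ divides $Q$, contrary to $\deg Q<d_j$.
\end{proof}

The next result was conjectured in \cite{CV12} and first proved in \cite{GWW14}. The proof by a periodic continued fraction is due to Han \cite[Section 3, Example (i.2)]{Ha16}, who obtained the expansion from a general algorithm. We verify his expansion by hand.

\begin{proposition}\label{prop:parity}
$H_n(F)$ is odd if and only if $n\equiv0,1,2,5,8,9\pmod{10}$.
\end{proposition}

\begin{proof}
Work over $\mathbb F_2$, and put $G=T^{-1}F(1/T)$ and $D=T^4+1$. Since $G(T^2)=G(T)^2$, equation \eqref{eq:F} reads $D(G^2+G)+T^3=0$. Let
\[
h=[0;T+1,\overline{T,T^3,T^3,T,T,T}\,],\qquad \Phi_j=D(P_j^2+P_jQ_j)+T^3Q_j^2,
\]
where the bar marks the period. The recurrence for $(P_j,Q_j)$ and the identity $P_{j-1}Q_{j-2}+P_{j-2}Q_{j-1}=1$ give $\Phi_j=a_j^2\Phi_{j-1}+a_jD+\Phi_{j-2}$, whence
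\[
\begin{array}{c|ccccccccc}
j&-1&0&1&2&3&4&5&6&7\\ \hline
a_j&&&T+1&T&T^3&T^3&T&T&T\\
\Phi_j&D&T^3&T^3+T&T&T&T^3+T&T^3&T^3&T^3+T
\end{array}
\]
As $(\Phi_6,\Phi_7)=(\Phi_0,\Phi_1)$ and $a_{j+6}=a_j$ for $j\ge2$, the sequence $\{\Phi_j\}_{j\ge0}$ is periodic. Therefore $D(h^2+h)+T^3=\lim\Phi_j/Q_j^2=0$. It follows that $(h+G)^2=h+G$, and so $h=G$, because both have negative degree. The degrees $d_1,\ldots,d_6$ are $1,2,5,8,9,10$, and $d_{j+6}=d_j+10$. Now apply Lemma \ref{lem:cf}.
\end{proof}

\begin{remark}\label{rem:examples}
Both corrections in Remark \ref{rem:correction} are necessary.

(1) The equation $f(x)=1/(1-x^4)+x(1-2x)f(x^2)$ defines a series with integer coefficients of polynomial growth. It is congruent to $F$ modulo $2$, so $H_{10i+1}(f)H_{10i+2}(f)\ne0$ for all $i$. But $f(1/2)=16/15$.

(2) Let $f(x)=\sum_{j\ge0}x^{3^j-1}=1+x^2f(x^3)$. Take $N=3^j\ge9$ and $r\in\{0,1,2\}$. In the matrix $(u_{s+t})_{0\le s,t<N-r}$, each row or column of index at least $N/3$ has a single nonzero entry, a $1$ on the line $s+t=N-1$. Expanding along the rows $s\ge N/3$ and the columns $t\ge2N/3$ gives $H_{N-r}(f)=\pm H_r(f)=\pm1$. Thus the sequence $\{n_i\}=\{7,8,25,26,\ldots\}$ of all the numbers $N-2,N-1$ satisfies $H_{n_i}(f)H_{n_i+1}(f)\ne0$ and $\liminf n_{i+1}/n_i=1$. But the partial sums of $f(1/b)=b\sum_j b^{-3^j}$ show that $\mu(f(1/b))\ge3$.
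\end{remark}

\section{Rational approximation}

Let $f(x)=\sum_{i\ge0}u_ix^i\in\mathbb Z[[x]]$ converge at $1/b$, so that $|u_i|\le Mb^i$ for some $M$. Put
\[
g(X)=X^{-1}f(1/X)=\sum_{i\ge0}u_iX^{-i-1}\qquad(X\ge b).
\]
The key inequality does not involve the functional equation.

\begin{lemma}\label{lem:key}
If $n\ge1$ and $H_n(f)\ne0$, then there is $\kappa_n>0$ such that
\[
X^n\|qg(X)\|+qX^{-n}\ge\kappa_n
\]
for all integers $q\ge1$ and $X\ge2b$.
\end{lemma}

\begin{proof}
Call the left side $\delta$, and write $H=H_n(f)$. For $0\le j<n$, we have
\[
qX^jg(X)\equiv\sum_{i=0}^{n-1}u_{i+j}\frac q{X^{i+1}}+\sum_{i\ge n}u_{i+j}\frac q{X^{i+1}}\pmod1.
\]
Here $\|qX^jg(X)\|\le X^{n-1}\|qg(X)\|\le\delta/X$, and the second sum is at most $2Mb^{2n}qX^{-n-1}\le2Mb^{2n}\delta/X$ in absolute value. Hence
\[
\Bigl\|\sum_{i=0}^{n-1}u_{i+j}\frac q{X^{i+1}}\Bigr\|\le(1+2Mb^{2n})\frac\delta X\qquad(0\le j<n).
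\]
The matrix of this system is the Hankel matrix. Multiplying by its adjugate, which has integer entries, we obtain
\[
\Bigl\|\frac{Hq}{X^i}\Bigr\|\le K\frac\delta X\qquad(1\le i\le n),
\]
with $K>0$ independent of $q$ and $X$.

If $X^n$ divides $Hq$, then $\delta\ge qX^{-n}\ge1/|H|$. If not, consider the first of the numbers $Hq/X,\ldots,Hq/X^n$ that is not an integer. It is an integer divided by $X$, so its distance to $\mathbb Z$ is at least $1/X$. Thus $\delta\ge1/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X_m=b^{k^m}$ and $\xi=g(b)$. We may assume that $A$ and $B$ have no common root. The identity $B(x)\bigl(f(x)-C(x)f(x^k)\bigr)=A(x)$ then shows that $B(1/X_m)\ne0$ for all $m\ge0$. If $C(1/X_m)=0$ for some $m$, then \eqref{eq:mahler} shows in turn that $f(1/X_m),\ldots,f(1/X_0)$ are rational. From now on, suppose that $C(1/X_m)\ne0$ for all $m$.

\smallskip
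\emph{Step 1: passing from $b$ to $X_m$.}
Substituting $x=1/X$ in \eqref{eq:mahler} and clearing denominators gives
\begin{equation}\label{eq:RSW}
R(X)g(X^k)=S(X)g(X)+W(X),\qquad R,S,W\in\mathbb Z[X],
\end{equation}
where $R(X)$ is $B(1/X)C(1/X)$ times a power of $X$. In particular, $R(X_m)\ne0$. Fix $c>0$ such that $|R(X)|,|S(X)|\le X^c$ for all $X\ge2$.

For an integer $q\ge1$, define positive integers by $q_0=q$ and $q_{m+1}=|R(X_m)|q_m$. By \eqref{eq:RSW},
\[
\|q_{m+1}g(X_{m+1})\|\le|S(X_m)|\,\|q_mg(X_m)\|.
\]
Since $X_0X_1\cdots X_{m-1}\le X_m$, we get $q_m\le X_m^cq$ and $\|q_mg(X_m)\|\le X_m^c\|q\xi\|$. For $m\ge1$ we have $X_m\ge2b$, so Lemma \ref{lem:key}, applied to $q_m$ and $X_m$, yields
\begin{equation}\label{eq:key}
X_m^{n+c}\|q\xi\|+qX_m^{c-n}\ge\kappa_n\qquad(q,m\ge1,\ n\in\{n_0,n_1,\ldots\}).
\end{equation}

\emph{Step 2: choosing $m$ and $n$.}
Fix $\lambda>\min\{k,\rho\}$, and consider the intervals
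\[
I_i=\Bigl[\frac{n_i+c}\lambda,\ n_i-c\Bigr].
\]
Finitely many of them cover some interval $[s,ks]$ with $s>0$. Indeed, if $\lambda>k$, a single $I_i$ with $i$ large is enough. If $\lambda>\rho$, then $(n_{i+1}+c)/\lambda\le n_i-c$ for all large $i$, so consecutive intervals overlap, and their endpoints tend to infinity. Fix such a finite cover, and let $\kappa$ be the least of the corresponding constants $\kappa_{n_i}$.

Given a large integer $q$, choose $m\ge1$ so that $t=k^{-m}\log_b(2q/\kappa)$ lies in $[s,ks]$. Then $X_m^t=2q/\kappa$, and $t$ lies in some interval $I_i$ of the cover. For $n=n_i$ this means
\[
qX_m^{c-n}\le qX_m^{-t}=\frac\kappa2,\qquad X_m^{n+c}\le X_m^{\lambda t}=\Bigl(\frac{2q}\kappa\Bigr)^{\lambda}.
\]
Inserting these bounds in \eqref{eq:key}, we find that
\[
\|q\xi\|\ge\frac\kappa2\Bigl(\frac{2q}\kappa\Bigr)^{-\lambda}\qquad\text{for all large }q.
\]
Since $\|qf(1/b)\|=\|bq\xi\|$, the number $f(1/b)$ is irrational and $\mu(f(1/b))\le1+\lambda$. Letting $\lambda$ decrease to $\min\{k,\rho\}$ proves the stated bound. The last assertion of the theorem follows from $k+1\le2k$ and Dirichlet's bound $\mu\ge2$.
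\end{proof}

\end{document}
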